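\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bO}{\mathbb O}
\newcommand{\bS}{\mathbb S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ser}[1]{#1\langle\langle X\rangle\rangle}

\title[The Broadhurst--Kreimer upper bound]{Signs of period polynomials and the Broadhurst--Kreimer upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

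\begin{abstract}
The Broadhurst--Kreimer conjecture predicts the dimension of the space spanned by the multiple zeta values of weight $n$ and depth at most $r$. We show that the predicted value is an upper bound in all depths if $n\leq 65$, and in all weights if $n\leq 3r+49$. We derive this from a vanishing theorem for the homology of the quadratic Lie algebra defined by the period polynomials of cusp forms. The proof of that theorem combines a degeneration to a partially commutative algebra with a count of sign changes on a triangular lattice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given integers $k_1\geq2$ and $k_2,\ldots,k_r\geq1$, the real number
$$
\zeta(k_1,\ldots,k_r):=\sum_{m_1>\cdots>m_r>0}\frac1{m_1^{k_1}\cdots m_r^{k_r}}
$$
is called a multiple zeta value (MZV) of weight $k_1+\cdots+k_r$ and depth $r$. The number $1$ counts as an MZV of weight and depth $0$. Let $\cZ_{n,r}\subset\RR$ be the $\QQ$-span of the MZVs of weight $n$ and depth $\leq r$. The size of this space is expected to be governed by modular forms. Set
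$$
\bE:=\frac{s^2}{1-s^2},\qquad \bO:=\frac{s^3}{1-s^2},\qquad \bS:=\frac{s^{12}}{(1-s^4)(1-s^6)},
$$
so that $\bS$ is the Hilbert series of the cusp forms for $\mathrm{SL}_2(\ZZ)$. Define integers $b_{n,r}$ by
$$
\sum_{n,r\geq0}b_{n,r}s^nt^r=\frac{1+\bE t}{1-\bO t+\bS t^2-\bS t^4}.
$$
Broadhurst and Kreimer (\cite{BK}) conjectured that $\dim(\cZ_{n,r}/\cZ_{n,r-1})=b_{n,r}$. Bounding $\dim\cZ_{n,r}$ from below is a problem of transcendence theory. The other half of the conjecture is the inequality
\begin{equation}\label{eq:BK}
\dim_\QQ\cZ_{n,r}\leq b_{n,0}+b_{n,1}+\cdots+b_{n,r},
\end{equation}
which is algebraic in nature and is also open.

Here is what is known about (\ref{eq:BK}). If $3r\geq n-1$, its right-hand side is the coefficient of $s^n$ in $1/(1-s^2-s^3)$, and the inequality follows from the theorem of Terasoma and of Deligne and Goncharov (\cite{Te,DG}). It was proved for $r=2$ by Zagier (\cite{Za}) and for $r=3$ by Goncharov (\cite{Go1}, see also \cite{IKZ}). For $r\geq4$ there are computer verifications in low weights (\cite{BBV}), which reach weight $29$ in \cite{NW}. The recent proof of the Deligne--Drinfeld conjecture (\cite{Op}, see also \cite{Wi,Hi}) determines the Grothendieck--Teichm\"uller Lie algebra, but not its depth filtration.

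We prove (see \S\ref{sect:end}):

\begin{thm}\label{thm:main}
Inequality (\ref{eq:BK}) holds for every pair $(n,r)$ such that
$$
n\leq\max(65,\,3r+49).
$$
\end{thm}

Thus (\ref{eq:BK}) holds for the whole depth filtration in weights $\leq 65$. In every weight, it holds for the sixteen depths lying just below the range covered by \cite{Te,DG}. The same bounds hold for motivic MZVs (Rem.\ \ref{rem:motivic}). We do not prove (\ref{eq:BK}) for all $(n,r)$; Rem.\ \ref{rem:limit} explains where our argument stops.

Brown (\cite{Br2}) recast the Broadhurst--Kreimer conjecture as a statement on the homology of the depth-graded motivic Lie algebra. Enriquez and Lochak (\cite{EL}) singled out the role played in that statement by a quadratic Lie algebra $\fq$. It has one generator in each odd weight $\geq3$, and its relations are the restricted even period polynomials (see \S\ref{sect:per} and \S\ref{sect:A}). It is graded by weight and by length, and one expects that $H_3(\fq)=0$. Set
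\begin{equation}\label{eq:Omega}
\Omega:=\{(n,r)\in\ZZ^2\ |\ r\geq4\text{ and }n\geq3r+54\}.
\end{equation}
Thm.\ \ref{thm:main} is deduced from the following result (see \S\ref{sect:hilb}).

\begin{thm}\label{thm:quad}
Assume that $(n,r)\notin\Omega$. In weight $n$ and length $r$, the homology $H_i(\fq)$ vanishes for all $i\geq3$, and the dimension of $U(\fq)$ is the coefficient of $s^nt^r$ in $1/(1-\bO t+\bS t^2)$.
\end{thm}

For $r=3$, this can also be extracted from Goncharov's work on the cohomology of $\mathrm{GL}_3(\ZZ)$ (\cite{Go2}); our proof of that case is elementary. Thm.\ \ref{thm:quad} also gives the predicted upper bound for the rank of Brown's totally odd matrix when $n\leq 3r+53$ (Cor.\ \ref{cor:odd}). In depth $4$, this bound is due to Tasaka (\cite{Ta}).

The proof of Thm.\ \ref{thm:quad} has three ingredients:

1) the completed $L$-function of a real cusp form has few real zeros. This observation, and the independence of periods that it implies, are due to Wang (\cite{Wa});

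2) by this independence, $U(\fq)$ degenerates to a quotient of the partially commutative algebra of an explicit graph, whose triangles all have weight $\geq63$. Using initial forms of relations to control a Hilbert series is a standard device (see \cite{An});

3) by 1), more than two thirds of the pairs of consecutive coefficients of a period polynomial have opposite signs (zeros being suitably counted), whereas among three real numbers at most two pairs have opposite signs. This is the frustration of the triangular antiferromagnet (\cite{Wn}). It rules out all syzygies of length $3$.

Ingredients 1) and 3) are the subject of \S\ref{sect:signs}. In \S\ref{sect:quad}, we carry out 2) and obtain Thm.\ \ref{thm:quad}. In \S\ref{sect:filt}, we relate $\fq$ to the depth filtration and obtain Thm.\ \ref{thm:main}.

\section{Signs of period polynomials}\label{sect:signs}

In \S\ref{sect:per}, we recall the space $P$ of period relations. In \S\ref{sect:zeros}, we bound the number of real zeros of the $L$-function of a cusp form, and in \S\ref{sect:cons} we translate this into two properties of $P$. In \S\ref{sect:triple}, we deduce that $P$ has no syzygy of length $3$ (Prop.\ \ref{prop:triple}).

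\subsection{Restricted even period polynomials}\label{sect:per}

Let $V$ be the $\QQ$-vector space with basis $e_3,e_5,e_7,\ldots$, where $e_a$ has weight $a$.

\begin{defin}[see \cite{Br2}]
Let $N=2m+2$ with $m\geq2$. The space $P_N\subset V\otimes V$ consists of the tensors
$$
p=\sum_{i=1}^{m-1}p_i\;e_{2i+1}\otimes e_{2m-2i+1}
$$
such that the polynomial $p(x,y):=\sum_ip_ix^{2i}y^{2m-2i}$ satisfies
$$
p(x,y)+p(y,x)=0,\qquad p(x,y)+p(x-y,x)+p(-y,x-y)=0.
$$
We set $P:=\bigoplus_NP_N$.
\end{defin}

The elements of $P$ are antisymmetric tensors. For example, $P_{12}$ is spanned by $[e_3,e_9]-3[e_5,e_7]$.

Let $S_N$ be the real vector space of cusp forms of weight $N$ for $\mathrm{SL}_2(\ZZ)$ with real Fourier coefficients, and let $d(N)$ be its dimension. For $f\in S_N$ and $z\in\RR$, set
$$
\Lambda(f,z):=\int_0^\infty f(\sqrt{-1}\,y)\,y^{z-1}\,dy\in\RR.
$$
This is a continuous function of $z$, and it satisfies
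\begin{equation}\label{eq:FE}
\Lambda(f,N-z)=(-1)^{N/2}\Lambda(f,z).
\end{equation}
By the theorem of Eichler, Shimura and Manin (see \cite{KZ}, \S1.1), the even period polynomials of cusp forms make up a copy of $S_N$ which is complementary to $x^{2m}-y^{2m}$ in the space of even solutions of the period equations. Discarding the coefficients of $x^{2m}$ and $y^{2m}$, one gets:

\begin{thm}\label{thm:ES}
The formula
\begin{equation}\label{eq:ES}
p_i=(-1)^i\binom{2m}{2i}\Lambda(f,2i+1),\qquad 1\leq i\leq m-1,
\end{equation}
defines an isomorphism $S_N\to P_N\otimes\RR$, $f\mapsto p$. In particular, $\sum_N\dim(P_N)s^N=\bS$.
\end{thm}

\subsection{Real zeros of $L$-functions}\label{sect:zeros}

Assume that $d:=d(N)$ is positive. Then
\begin{equation}\label{eq:N}
N=12d+4\alpha+6\beta,\qquad\text{with }\alpha\in\{0,1,2\},\ \beta\in\{0,1\}.
\end{equation}
The next lemma is the level one case of the principle used in \cite{Wa}. We include its short proof.

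\begin{lemma}\label{lemma:zeros}
If $f\in S_N$ is nonzero, then $\Lambda(f,\cdot)$ has at most $2(d-1)+\beta$ distinct real zeros.
\end{lemma}

\begin{proof}
One has $f=\Delta^dE_4^\alpha E_6^\beta\,Q(j)$, where $Q$ is a nonzero real polynomial of degree $\leq d-1$. At the points $\sqrt{-1}\,y$ with $y>0$, the forms $\Delta$ and $E_4$ are positive, and $E_6$ vanishes only for $y=1$. The function $y\mapsto j(\sqrt{-1}\,y)$ is invariant under $y\mapsto1/y$ and injective on $[1,\infty)$. Hence $F(y):=f(\sqrt{-1}\,y)$ has at most $2(d-1)+\beta$ distinct zeros in $(0,\infty)$. Let $y_1,\ldots,y_q$ be those at which $F$ changes sign.

Suppose that $\Lambda(f,\cdot)$ vanishes at distinct real numbers $z_0,\ldots,z_q$. Choose a nonzero real linear combination $\varphi$ of $y^{z_0-1},\ldots,y^{z_q-1}$ which vanishes at $y_1,\ldots,y_q$. By Descartes' rule of signs for real exponents, $\varphi$ has at most $q$ positive zeros, counted with multiplicity. So $\varphi$ changes sign exactly at $y_1,\ldots,y_q$. Then $F\varphi$ is a nonzero continuous function of constant sign whose integral is zero, a contradiction.
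\end{proof}

\subsection{Two properties of $P$}\label{sect:cons}

By a \emph{pair of weight $N$}, we mean a set $\{a,b\}$ of two distinct odd integers $\geq3$ with $a+b=N$. An element of $P_N$ is a linear combination of the commutators $[e_a,e_b]$, $a<b$, indexed by these pairs.

\begin{lemma}[see \cite{Wa}]\label{lemma:indep}
If the coefficients of $p\in P_N$ vanish on $d(N)$ distinct pairs of weight $N$, then $p=0$.
\end{lemma}

\begin{proof}
We may assume that $d=d(N)>0$. Let $f$ correspond to $p$ under (\ref{eq:ES}). Then $\Lambda(f,\cdot)$ vanishes at the $2d$ elements of the given pairs, none of which is $N/2$. If $\beta=1$, then $N/2$ is odd, and $\Lambda(f,N/2)=0$ by (\ref{eq:FE}). This gives $2d+\beta$ distinct zeros, so $f=0$ by Lemma \ref{lemma:zeros}.
\end{proof}

For real numbers $u,v$, define
$$
\epsilon(u,v):=\begin{cases}0&\text{if }uv<0,\\ 1/2&\text{if exactly one of $u,v$ is zero},\\ 1&\text{if }uv>0\text{ or }u=v=0.\end{cases}
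$$

\begin{lemma}\label{lemma:cost}
If $p\in P_{2m+2}$ is nonzero, then
$$
\sum_{i=1}^{m-2}\epsilon(p_i,p_{i+1})\leq\frac{m-2}3-1.
$$
\end{lemma}

\begin{proof}
Let $f$ correspond to $p$. The left-hand side is at most
$$
\#\{i\ |\ p_ip_{i+1}>0\}+\#\{i\ |\ p_i=0\}.
$$
If $p_ip_{i+1}>0$, then $\Lambda(f,2i+1)\Lambda(f,2i+3)<0$ by (\ref{eq:ES}), so $\Lambda(f,\cdot)$ has a zero in the open interval $(2i+1,2i+3)$. If $p_i=0$, it has a zero at $2i+1$. All these zeros are distinct. By Lemma \ref{lemma:zeros} and (\ref{eq:N}), their number is at most
$$
2(d-1)+\beta\leq\frac{N-12}6=\frac{m-5}3.\qedhere
$$
\end{proof}

\subsection{The equality $(P\otimes V)\cap(V\otimes P)=0$}\label{sect:triple}

\begin{prop}\label{prop:triple}
The subspaces $P\otimes V$ and $V\otimes P$ of $V^{\otimes3}$ intersect trivially.
\end{prop}

\begin{proof}
Suppose that the intersection contains a nonzero element. We may take it homogeneous, say
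$$
\sum_{(i,j,l)\in\Sigma_M}h(i,j,l)\;e_{2i+1}\otimes e_{2j+1}\otimes e_{2l+1},
\qquad \Sigma_M:=\{(i,j,l)\in\ZZ_{\geq1}^3\ |\ i+j+l=M\}.
$$
The function $h$ is antisymmetric in its first two and in its last two arguments, hence alternating.

Call \emph{line} a nonempty subset of $\Sigma_M$ obtained by fixing one coordinate, and \emph{edge} a set of two consecutive points of a line. If the two other coordinates have sum $m$, then the line has $m-1$ points and $m-2$ edges. Since $h$ is alternating, its values along any line, in any of the three directions, are the coefficients of an element of $P_{2m+2}$.

Call \emph{triangle} a set $\{u+(1,0,0),\,u+(0,1,0),\,u+(0,0,1)\}$ with $u\in\Sigma_{M-1}$. Each triangle has three edges. Each edge lies on exactly one line and in exactly one triangle.

Let $\mathcal L$ be the set of lines on which $h$ is not identically zero. Let $\mathcal E$ be the set of edges of these lines, and let $\mathcal T$ be the set of triangles having at least one edge in $\mathcal E$. Then $\mathcal L\neq\emptyset$ and $|\mathcal E|\leq3|\mathcal T|$. Set
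$$
c:=\sum_{\{v,v'\}\in\mathcal E}\epsilon(h(v),h(v')).
$$
Summing Lemma \ref{lemma:cost} over $\mathcal L$ gives
\begin{equation}\label{eq:c}
c\leq\frac{|\mathcal E|}3-|\mathcal L|<|\mathcal T|.
\end{equation}

On the other hand, each triangle of $\mathcal T$ contributes at least $1$ to $c$. To see this, note that an edge belongs to $\mathcal E$ as soon as $h$ is nonzero at one of its ends, and distinguish three cases.
\begin{itemize}
\item If $h$ vanishes at no vertex of the triangle, then it has the same sign at two vertices. The edge joining them contributes $1$.
\item If $h$ vanishes at one or two vertices, then two of the edges have exactly one end at which $h$ vanishes. Each of them contributes $1/2$.
\item If $h$ vanishes at all three vertices, then any edge of the triangle which lies in $\mathcal E$ contributes $1$. Such an edge exists by definition of $\mathcal T$.
\end{itemize}
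Therefore $c\geq|\mathcal T|$, which contradicts (\ref{eq:c}).
\end{proof}

\section{The quadratic algebra of period polynomials}\label{sect:quad}

This section contains the proof of Thm.\ \ref{thm:quad}. In \S\ref{sect:A}, we introduce the algebra $A=U(\fq)$ and its module of syzygies. In \S\ref{sect:graph}, we construct a graph $\Gamma$, and in \S\ref{sect:degen} we bound $A$ by the partially commutative algebra of $\Gamma$. We conclude in \S\ref{sect:hilb}.

\subsection{The algebra $A$ and its syzygies}\label{sect:A}

Let $T$ be the tensor algebra of $V$, bigraded by weight and length. For a bigraded space $M$ with finite dimensional components $M_{n,r}$, set $\mathsf H_M:=\sum\dim(M_{n,r})s^nt^r$. Then
$$
\mathsf H_V=\bO t,\qquad \mathsf H_P=\bS t^2,\qquad \mathsf H_T=\frac1{1-\bO t}.
$$
Let $\fq$ be the quotient of the free Lie algebra on $V$ by the ideal generated by $P$. Let $I\subset T$ be the two-sided ideal generated by $P$, and set $A:=T/I=U(\fq)$.

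As for any quadratic algebra, there is an exact sequence of bigraded left $A$-modules
\begin{equation}\label{eq:res}
0\to K\to A\otimes P\to A\otimes V\to A\to\QQ\to0.
\end{equation}
Here $A\otimes P\to A\otimes V$ is the restriction of $a\otimes v\otimes v'\mapsto av\otimes v'$, and $K$ is defined as its kernel. With $D:=1-\bO t+\bS t^2$, this gives
\begin{equation}\label{eq:euler}
\mathsf H_A=\frac{1+\mathsf H_K}{D}.
\end{equation}

\begin{lemma}\label{lemma:K3}
The module $K$ vanishes in lengths $\leq3$.
\end{lemma}

\begin{proof}
The module $A\otimes P$ is zero in lengths $0$ and $1$. In length $2$, the map $A\otimes P\to A\otimes V$ is the inclusion of $P$ in $V\otimes V$. In length $3$, it is the natural map $V\otimes P\to V^{\otimes3}/(P\otimes V)$, which is injective by Prop.\ \ref{prop:triple}.
\end{proof}

\subsection{The graph $\Gamma$}\label{sect:graph}

Enumerate the odd integers $\geq3$ as
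$$
3,\ 5,\ 7,\ 11,\ 9,\ 13,\ 15,\ 17,\ \ldots
$$
This is the increasing order with $9$ and $11$ exchanged. Let $\operatorname{rk}(a)\geq1$ be the position of $a$ in this list. Distinct pairs of weight $N$ are disjoint, so they are totally ordered by the value of $\min(\operatorname{rk}(a),\operatorname{rk}(b))$. There are at least $d(N)$ of them, because $P_N$ consists of antisymmetric tensors.

\begin{defin}
The vertices of the graph $\Gamma$ are the odd integers $\geq3$. Its edges are, for each even $N$, the first $d(N)$ pairs of weight $N$.
\end{defin}

A \emph{clique} is a finite set of pairwise adjacent vertices. Its weight is the sum of its elements.

\begin{lemma}\label{lemma:cliques}
A clique of $\Gamma$ with $r\geq3$ elements has weight $\geq3r+54$.
\end{lemma}

\begin{proof}
Set $B:=\{3,5,7,11\}$. We first show that an edge of weight $N\leq58$ has exactly one end in $B$.

If $N\leq22$, then $N\in\{12,16,18,20,22\}$ and $d(N)=1$. The edge is therefore $\{3,N-3\}$, and $N-3\in\{9,13,15,17,19\}$ is not in $B$.

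If $24\leq N\leq58$, then $d(N)\leq4$ by (\ref{eq:N}). The first four pairs of weight $N$ are the $\{a,N-a\}$ with $a\in B$, and $N-a\geq13$ is not in $B$.

So the edges of weight $\leq58$ form a bipartite graph. A clique with three elements therefore contains an edge of weight $\geq60$, and has weight $\geq63$. Each further element adds at least $3$.
\end{proof}

\subsection{Degeneration to a partially commutative algebra}\label{sect:degen}

Let $A_\Gamma$ be the quotient of $T$ by the ideal generated by the $[e_a,e_b]$, where $\{a,b\}$ runs over the edges of $\Gamma$.

\begin{lemma}\label{lemma:degen}
One has $\mathsf H_A\leq\mathsf H_{A_\Gamma}$ coefficientwise.
\end{lemma}

\begin{proof}
Give $T$ an auxiliary grading by $\QQ$, in which $e_a$ has degree $2^{-\operatorname{rk}(a)}$. For nonzero $u\in T$, let $\operatorname{in}(u)$ be its component of highest auxiliary degree. The span $\operatorname{in}(I)$ of the $\operatorname{in}(u)$, for $u\in I$ nonzero and bihomogeneous, is a two-sided ideal. It has the same dimension as $I$ in each bidegree. It is thus enough to show that $[e_a,e_b]\in\operatorname{in}(I)$ for each edge $\{a,b\}$.

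If $\min(\operatorname{rk}(a),\operatorname{rk}(b))=k$, then the auxiliary degree of $[e_a,e_b]$ lies strictly between $2^{-k}$ and $2^{1-k}$. So this degree decreases strictly along the ordered list of pairs of weight $N$.

By Lemma \ref{lemma:indep}, taking the coefficients on the first $d(N)$ pairs is an isomorphism $P_N\to\QQ^{d(N)}$. Hence, for each edge $\{a,b\}$ of weight $N$, there is a $p\in P_N$ such that $p-[e_a,e_b]$ is supported on pairs which are not edges. Then $\operatorname{in}(p)=[e_a,e_b]$.
\end{proof}

Let $c_r\in\ZZ[[s]]$ be the generating series, by weight, of the cliques of $\Gamma$ with $r$ elements. Then $c_0=1$, $c_1=\bO$ and $c_2=\bS$. The theorem of Cartier and Foata on partially commutative monoids (\cite{CF}) states that
\begin{equation}\label{eq:CF}
\mathsf H_{A_\Gamma}^{-1}=\sum_{r\geq0}(-1)^rc_rt^r=D-c_3t^3+c_4t^4-\cdots.
\end{equation}

\subsection{The Hilbert series and homology of $A$}\label{sect:hilb}

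Let $\cR\subset\ZZ[[s,t]]$ be the subring of series supported on the monomials $s^nt^r$ with $n\geq3r$. An element of $\cR$ with constant term $1$ is invertible in $\cR$. The series $D$, $\mathsf H_A$, $\mathsf H_K$ and $\mathsf H_{A_\Gamma}$ belong to $\cR$. The series supported on the set $\Omega$ of (\ref{eq:Omega}) form an ideal $\fa$ of $\cR$.

\begin{prop}\label{prop:hilb}
One has $\mathsf H_K\in\fa$. Consequently, $\mathsf H_A^{-1}-D\in\fa$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:cliques}, the series $\sum_{r\geq4}(-1)^rc_rt^r$ lies in $\fa$. So does the product of $c_3t^3$ with any element of $\cR$ that vanishes at $t=0$. As $D=1$ at $t=0$, equation (\ref{eq:CF}) gives
\begin{equation}\label{eq:AGamma}
\mathsf H_{A_\Gamma}\equiv D^{-1}+c_3t^3\pmod{\fa}.
\end{equation}

Suppose that $K_{n,r}\neq0$ for some $(n,r)\notin\Omega$, and take $r$ minimal. Then $r\geq4$ by Lemma \ref{lemma:K3}. The part of $\mathsf H_K$ of degree $<r$ in $t$ lies in $\fa$. So, by (\ref{eq:euler}), the coefficient of $s^nt^r$ in $\mathsf H_A-D^{-1}=\mathsf H_K/D$ equals $\dim K_{n,r}>0$. But this coefficient is $\leq0$ by Lemma \ref{lemma:degen} and (\ref{eq:AGamma}), a contradiction.

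This proves the first statement. The second follows from it and from (\ref{eq:euler}).
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:quad}]
By Prop.\ \ref{prop:hilb}, one has $\mathsf H_A\equiv D^{-1}$ modulo $\fa$, which is the statement on dimensions.

The module $K$ is supported on $\Omega$, and $\Omega$ is stable under adding the bidegrees which occur in $A$. So $K$ has a bigraded free resolution all of whose terms are supported on $\Omega$. Splicing it with (\ref{eq:res}) gives a free resolution of $\QQ$ whose terms of homological degree $\geq3$ are supported on $\Omega$. Hence $H_i(\fq)=\operatorname{Tor}_i^A(\QQ,\QQ)$ is supported on $\Omega$ for $i\geq3$.
\end{proof}

\begin{remark}\label{rem:limit}
Since $d(60)=5$, the set $\{3,9,51\}$ is a clique of $\Gamma$, so Lemma \ref{lemma:cliques} is sharp. By Prop.\ \ref{prop:triple}, this clique produces no syzygy of $A$ in length $3$. The argument gives no such information once the clique is multiplied by a further generator. The first bidegree left undecided is $(66,4)$.
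\end{remark}

\section{Comparison with the depth filtration}\label{sect:filt}

We now pass from $A$ to MZVs. In \S\ref{sect:dmr}, we recall the required facts on the double shuffle Lie algebra and on the motivic Galois action. In \S\ref{sect:F}, we use the powers of $I$ to define a filtration of $T$ which controls the depth. We compute its Hilbert series in \S\ref{sect:G}, and prove Thm.\ \ref{thm:main} in \S\ref{sect:end}.

\subsection{The double shuffle Lie algebra and the motivic action}\label{sect:dmr}

We follow the conventions of \cite{Rac}. Let $X:=\{x_0,x_1\}$. The weight of a word in $X$ is its number of letters, and its depth is its number of letters $x_1$. Let $\cD^r\subset\ser\QQ$ be the space of series supported on words of depth $\geq r$. Let $\Phi\in\ser\RR$ be the shuffle regularized generating series of MZVs. Its coefficient on $x_0^{k_1-1}x_1\cdots x_0^{k_r-1}x_1$ is $\zeta(k_1,\ldots,k_r)$ if $k_1\geq2$.

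For a Lie polynomial $\psi$ in $X$, let $d_\psi$ be the continuous derivation of $\ser\QQ$ with $x_0\mapsto0$ and $x_1\mapsto[x_1,\psi]$. Set $s_\psi(v):=\psi v+d_\psi(v)$. The Ihara bracket $\langle\psi,\psi'\rangle:=s_\psi(\psi')-s_{\psi'}(\psi)$ satisfies $[s_\psi,s_{\psi'}]=s_{\langle\psi,\psi'\rangle}$ (\cite{Rac}, \S3.1). It follows from the definitions that
\begin{equation}\label{eq:raise}
\psi\in\cD^r\quad\Longrightarrow\quad s_\psi(\cD^i)\subset\cD^{i+r}\ \text{ for all }i\geq0.
\end{equation}

Let $\dmr_0$ be Racinet's space of Lie polynomials solving the double shuffle equations modulo products (\cite{Rac}, \S3.3). We use only the following properties of this space.

\begin{thm}\label{thm:dmr}
\begin{enumerate}
\item {\rm(\cite{Rac}; see \cite{EF} for a proof by means of the stabilizer of the harmonic coproduct)} The space $\dmr_0$ is closed under $\langle\,,\rangle$.
\item {\rm(Parity, \cite{IKZ}; see also \cite{Br2})} If $\psi\in\dmr_0\cap\cD^r$ is homogeneous of weight $n>r$ and $n-r$ is odd, then $\psi\in\cD^{r+1}$.
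\item {\rm(Ihara--Takao relations, \cite{Ih,Sch}; see also \cite{Br2})} Set $\bar\sigma_a:=\operatorname{ad}(x_0)^{a-1}(x_1)$. If $p\in P_{2m+2}$, then $\sum_ip_i\langle\bar\sigma_{2i+1},\bar\sigma_{2m-2i+1}\rangle=0$.
\end{enumerate}
\end{thm}

The next statement is the consequence of the theory of mixed Tate motives over $\ZZ$ on which the bound of \cite{DG} rests.

\begin{thm}[\cite{DG}, \S5; \cite{Br1}, \S2]\label{thm:mot}
There exist
\begin{itemize}
\item elements $\sigma_a\in\dmr_0$, for $a=3,5,\ldots$, homogeneous of weight $a$, with $\sigma_a\equiv\bar\sigma_a$ modulo $\cD^2$,
\item polynomials $\gamma_{2j}\in\QQ\langle X\rangle$, for $j\geq0$, homogeneous of weight $2j$, with $\gamma_0=1$ and $\gamma_{2j}\in\cD^1$ for $j\geq1$,
\item elements $g_n\in T\otimes\RR$, for $n\geq0$, homogeneous of weight $n$,
\end{itemize}
such that
\begin{equation}\label{eq:Phi}
\Phi=\sum_{n,j\geq0}\pi^{2j}\rho(g_n)(\gamma_{2j}),
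\end{equation}
where $\rho:T\to\operatorname{End}(\ser\QQ)$ is the algebra morphism $e_a\mapsto s_{\sigma_a}$, extended $\RR$-linearly.
\end{thm}

Here the $\sigma_a$ are the images of generators of the motivic Lie algebra; for the fact that they lie in $\dmr_0$, see \cite{Rac,Fu}. The series $\sum\gamma_{2j}$ is an even rational point of the motivic orbit of $\Phi$, and $\sum g_n$ is a real point of the unipotent radical of the motivic Galois group.

\subsection{A filtration of $T$}\label{sect:F}

Denote by $(I^m)_l$ the part of length $l$ of $I^m$, where $I^0:=T$. Define a decreasing filtration of $T$, compatible with the weight grading, by
$$
F^rT:=\sum_{l+2m\geq r}(I^m)_l.
$$

\begin{lemma}\label{lemma:F}
If $u\in F^rT$, then $\rho(u)(\cD^i)\subset\cD^{i+r}$ for all $i\geq0$.
\end{lemma}

\begin{proof}
Let $p\in P_N$. Since $p$ is antisymmetric, $\rho(p)=s_\psi$, where
$$
\psi:=\frac12\sum_ip_i\langle\sigma_{2i+1},\sigma_{N-2i-1}\rangle.
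$$
By parts (1) and (3) of Thm.\ \ref{thm:dmr}, one has $\psi\in\dmr_0\cap\cD^3$. Its weight $N$ is even, so $\psi\in\cD^4$ by part (2).

The space $(I^m)_l$ is spanned by products, in some order, of $m$ elements of $P$ and $l-2m$ elements of $V$. By (\ref{eq:raise}), such a product raises the depth by at least $4m+(l-2m)=l+2m$.
\end{proof}

Let $T_n$ be the part of weight $n$ of $T$, and set
$$
G:=\sum_{n,r\geq0}\dim(F^rT_n/F^{r+1}T_n)\,s^nt^r.
$$

\begin{prop}\label{prop:bound}
The dimension of $\cZ_{n,r}$ is at most the coefficient of $s^nt^r$ in $(1+\bE t)G/(1-t)$.
\end{prop}

\begin{proof}
Let $w$ be a word of weight $n$ and depth $\leq r$. For $0\leq 2j\leq n$, let $\lambda_{w,j}:T_{n-2j}\to\QQ$ be the linear form taking $u$ to the coefficient of $w$ in $\rho(u)(\gamma_{2j})$. By Lemma \ref{lemma:F}, the form $\lambda_{w,0}$ vanishes on $F^{r+1}T_n$. For $j\geq1$ one has $\gamma_{2j}\in\cD^1$, so $\lambda_{w,j}$ vanishes on $F^rT_{n-2j}$. Thus $(\lambda_{w,j})_j$ belongs to
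$$
L_{n,r}:=(T_n/F^{r+1}T_n)^*\oplus\bigoplus_{j\geq1}(T_{n-2j}/F^rT_{n-2j})^*.
$$
By (\ref{eq:Phi}), the $\QQ$-linear map
$$
L_{n,r}\to\RR,\qquad(\lambda_j)_j\mapsto\sum_j\pi^{2j}\lambda_j(g_{n-2j})
$$
takes $(\lambda_{w,j})_j$ to the coefficient of $w$ in $\Phi$. Its image therefore contains $\cZ_{n,r}$. The dimension of $L_{n,r}$ is the stated coefficient.
\end{proof}

Lemma \ref{lemma:F} has a second consequence. Let $C_{n,r}$ be the square matrix indexed by the $r$-tuples of odd integers $\geq3$ with sum $n$, whose entry at $((a_i),(k_i))$ is the coefficient of $x_0^{k_1-1}x_1\cdots x_0^{k_r-1}x_1$ in $s_{\bar\sigma_{a_1}}\cdots s_{\bar\sigma_{a_r}}(1)$. Up to conventions, this is the totally odd matrix of \cite{Br2}. Its rank is conjectured there to be the coefficient of $s^nt^r$ in $D^{-1}$.

\begin{cor}\label{cor:odd}
If $n\leq3r+53$, then the rank of $C_{n,r}$ is at most the coefficient of $s^nt^r$ in $1/(1-\bO t+\bS t^2)$.
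\end{cor}

\begin{proof}
The matrix $C_{n,r}$ is a submatrix of the matrix of the map $T_{n,r}\to\cD^r/\cD^{r+1}$, $u\mapsto\rho(u)(1)$. This map kills $I_{n,r}\subset F^{r+2}T$ by Lemma \ref{lemma:F}, so it factors through $A_{n,r}$. The result now follows from Thm.\ \ref{thm:quad}.
\end{proof}

\subsection{Computation of $G$}\label{sect:G}

Set $D_{\rm BK}:=1-\bO t+\bS t^2-\bS t^4$. This series lies in $\cR$, because $\bS$ starts with $s^{12}$.

\begin{lemma}\label{lemma:G}
There exists $\kappa\in\fa$ such that $G=D_{\rm BK}^{-1}+(1-t^2)\kappa$.
\end{lemma}

\begin{proof}
A bihomogeneous right ideal of $T$ is a free right $T$-module with a bihomogeneous basis. So there is a bigraded subspace $W\subset I$ such that multiplication gives an isomorphism $W\otimes T\to I$. It restricts to isomorphisms $W\otimes I^m\to I^{m+1}$. Hence
$$
\mathsf H_{I^m}=\mathsf H_W^m\,\mathsf H_T,\qquad \mathsf H_W=1-(1-\bO t)\mathsf H_A,\qquad \mathsf H_{I^m/I^{m+1}}=\mathsf H_W^m\,\mathsf H_A.
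$$
On the part of length $l$ of $T$, the filtration $F$ is the $I$-adic filtration, with $(I^m/I^{m+1})_l$ placed in degree $l+2m$. Therefore
$$
G=\sum_{m\geq0}t^{2m}\,\mathsf H_W^m\,\mathsf H_A=\frac{\mathsf H_A}{1-t^2\mathsf H_W},
$$
that is, $G^{-1}=(1-t^2)\mathsf H_A^{-1}+t^2(1-\bO t)$.

By Prop.\ \ref{prop:hilb}, one has $\mathsf H_A^{-1}=D+\kappa_0$ with $\kappa_0\in\fa$. Since $(1-t^2)D+t^2(1-\bO t)=D_{\rm BK}$, we get
$$
G^{-1}=D_{\rm BK}+(1-t^2)\kappa_0.
$$
As $t^2\fa\subset\cR$, the series $G^{-1}$ lies in $\cR$. Its constant term is $1$, so $G\in\cR$. The lemma then holds with $\kappa:=-\kappa_0\,G\,D_{\rm BK}^{-1}\in\fa$.
\end{proof}

\subsection{The upper bound}\label{sect:end}

\begin{proof}[Proof of Thm.\ \ref{thm:main}]
By Lemma \ref{lemma:G},
\begin{equation}\label{eq:final}
\frac{(1+\bE t)\,G}{1-t}=\sum_{n,r\geq0}(b_{n,0}+\cdots+b_{n,r})\,s^nt^r+(1+\bE t)(1+t)\kappa.
\end{equation}
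Every monomial $s^nt^r$ of $\kappa$ satisfies $n\geq66$ and $n-3r\geq54$. Multiplication by $t$ lowers $n-3r$ by $3$, and multiplication by a monomial of $\bE t$ lowers it by at most $1$. Neither operation lowers $n$. So every monomial $s^nt^r$ of the last term of (\ref{eq:final}) satisfies $n\geq66$ and $n\geq3r+50$.

If $n\leq\max(65,3r+49)$, the coefficient of $s^nt^r$ in (\ref{eq:final}) is therefore $b_{n,0}+\cdots+b_{n,r}$. Together with Prop.\ \ref{prop:bound}, this gives (\ref{eq:BK}).
\end{proof}

\begin{remark}\label{rem:motivic}
The motivic MZV attached to a word $w$ is the corresponding coordinate function on the closure of the motivic orbit of $\Phi$ (\cite{Br1}, \S2). It depends linearly on the family $(\lambda_{w,j})_j$. So the proof of Prop.\ \ref{prop:bound}, and hence Thm.\ \ref{thm:main}, applies to motivic MZVs as well.
\end{remark}

\end{document}
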